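\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\qBin}[2]{\genfrac{[}{]}{0pt}{0}{#1}{#2}_{q}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\numberwithin{equation}{section}
\allowdisplaybreaks[2]

\begin{document}

\title[The WP--Bailey tree by cancellation]
      {The WP--Bailey tree by cancellation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the two constructions that generate the WP--Bailey tree without
assuming any summation theorem. We first obtain a spanning family of WP--Bailey
pairs from a recurrence in the parameter $k$. On this family the first
construction, usually derived from Jackson's ${}_8W_7$ sum, amounts to
cancelling common factors. We then read off the second construction, Bressoud's
lemma, and the theorem of Andrews and Berkovich on Burge pairs from a symmetry
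of one $q$-difference equation.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:1}

Write $(a)_n=(1-a)(1-aq)\cdots(1-aq^{n-1})$, with $(a)_0=1$, and
$(a,b)_n=(a)_n(b)_n$. Two sequences form a \emph{WP--Bailey pair} (or WP-pair)
relative to $(a,k)$ if
\begin{equation}
\beta_n=\sum_{j=0}^n W_{n,j}(a,k)\,\alpha_j \qquad (n\ge 0),
\label{eq:1.1}
\end{equation}
where
\begin{equation}
W_{n,j}(a,k)=\frac{(k/a)_{n-j}}{(q)_{n-j}}\,\frac{(k)_{n+j}}{(aq)_{n+j}}
\label{eq:1.2}
\end{equation}
for $n\ge j$, and $W_{n,j}=0$ for $n<j$. The case $k=0$ is the classical Bailey
pair. The parameter $k$ appears in work of Bressoud \cite{Br1}, and Andrews
\cite{An} found that every WP-pair has two successors.

\begin{thm}[Andrews]
\label{thm:1}
\textup{(i)} Let $c=k\rho_1\rho_2/aq$. If $(\alpha_n,\beta_n)$ is a WP-pair
relative to $(a,c)$, then a WP-pair relative to $(a,k)$ is given by
\begin{align}
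\alpha'_n&=\frac{(\rho_1,\rho_2)_n}{(aq/\rho_1,aq/\rho_2)_n}
\Bigl(\frac kc\Bigr)^n\alpha_n,
\label{eq:1.3}\\
\beta'_n&=\frac{(k\rho_1/a,k\rho_2/a)_n}{(aq/\rho_1,aq/\rho_2)_n}
\sum_{j=0}^n W_{n,j}(c,k)\,\frac{1-cq^{2j}}{1-c}\,
\frac{(\rho_1,\rho_2)_j}{(k\rho_1/a,k\rho_2/a)_j}
\Bigl(\frac kc\Bigr)^j\beta_j.
\label{eq:1.4}
\end{align}
\textup{(ii)} Let $\ell=qa^2/k$ and $t=k^2/qa^2$. If $(\alpha_n,\beta_n)$ is a
WP-pair relative to $(a,\ell)$, then a WP-pair relative to $(a,k)$ is given by
\begin{equation}
\tilde\alpha_n=\frac{(\ell)_{2n}}{(k)_{2n}}\,t^n\alpha_n,
\qquad
\tilde\beta_n=\sum_{j=0}^n\frac{(t)_{n-j}}{(q)_{n-j}}\,t^j\beta_j.
\label{eq:1.5}
\end{equation}
\end{thm}

Iteration produces the WP--Bailey tree, the subject of the paper \cite{AB} of
Andrews and Berkovich. That paper is built on Theorem~\ref{thm:1}, and its two
numbered theorems are a limiting case and a variation of part~(ii). We prove
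all three results here.

In the usual proof of Theorem~\ref{thm:1} one substitutes \eqref{eq:1.1},
interchanges two sums, and brings the inner sum to standard hypergeometric form.
It is then evaluated by Jackson's ${}_8W_7$ sum in part~(i), and by the
$q$-Pfaff--Saalsch\"utz sum in part~(ii); see \cite[\S2]{Wa} and
\cite[\S3]{BS}. Our starting point is that the theorem is linear in $\alpha$,
so it may be checked on any basis. The usual proof uses, in effect, the basis
$\alpha_n=\delta_{n,m}$. With a better basis, part~(i) needs no ${}_8W_7$.

In Section~2, we construct this basis. It depends on a free parameter $\rho$.

Section~3 proves part~(i) by showing that, up to a constant factor, the
construction merely changes $\rho$ from $aq/\rho_1$ to $\rho_2$.

In Section~4, we prove part~(ii) with generating functions and deduce
Bressoud's lemma \cite[Theorem~1]{AB}. Section~5 applies the same argument to
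Burge pairs and obtains \cite[Theorem~2]{AB}. These two sections are
independent of Sections~2 and~3.

Finally, Section~6 compares the argument with earlier ones.

Except in Theorem~\ref{thm:2}, we treat $q$ and the free parameters as
indeterminates, and power series in $z$ are formal. Comparing coefficients of
each $\alpha_j$ turns Theorem~\ref{thm:1} into identities between rational
functions. It therefore holds for all complex values at which no denominator
vanishes.

\section{A spanning family of WP-pairs}
\label{sec:2}

Fix an integer $m\ge0$. For $n\ge m$ define
\begin{align}
\alpha^{(m)}_n(a;\rho)&=\frac{1-aq^{2n}}{1-a}\,\frac{(a)_{n+m}}{(q)_{n-m}}\,
\frac{(\rho)_n}{(\rho)_m\,(aq/\rho)_n}\,(\rho q^m)^{-n},
\label{eq:2.1}\\
\beta^{(m)}_n(a,k;\rho)&=\frac{(k)_{n+m}}{(q)_{n-m}}\,
\frac{(k\rho/a)_n}{(k\rho/a)_m\,(aq/\rho)_n}\,(\rho q^m)^{-n},
\label{eq:2.2}
\end{align}
and let both be zero for $n<m$. We claim that \emph{\eqref{eq:2.1} and
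\eqref{eq:2.2} form a WP-pair relative to $(a,k)$}.

To prove this, consider the recurrence
\begin{equation}
f_n(kq)-\frac ka\,f_{n-1}(kq)=\frac{1-kq^{2n}}{1-k}\,f_n(k),
\qquad f_{-1}=0.
\label{eq:2.3}
\end{equation}
For every $j$ it is satisfied by $f_n(k)=W_{n,j}(a,k)$. This is immediate for
$n\le j$. For $n>j$, removing the common factor
$(kq/a)_{n-j-1}(kq)_{n+j-1}/\bigl((q)_{n-j}(aq)_{n+j}\bigr)$ leaves
\begin{equation}
\Bigl(1-\frac ka q^{n-j}\Bigr)(1-kq^{n+j})
-\frac ka\,(1-q^{n-j})(1-aq^{n+j})
=\Bigl(1-\frac ka\Bigr)(1-kq^{2n}),
\label{eq:2.4}
\end{equation}
which is seen on multiplying out.

Replacing $a$ by $e$ and multiplying by $(e/a)^n$, we find that
$(e/a)^nW_{n,m}(e,k)$ satisfies the same recurrence \eqref{eq:2.3}, for every
$e$. So does \eqref{eq:2.2}, because
\begin{equation}
\beta^{(m)}_n(a,k;\rho)=(eq)_m\Bigl(\frac ea\Bigr)^nW_{n,m}(e,k)
\qquad\text{with } e=\frac{a}{\rho q^m}.
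\label{eq:2.5}
\end{equation}
Hence the differences
\begin{equation}
d_n(k)=\beta^{(m)}_n(a,k;\rho)-\sum_{j=0}^nW_{n,j}(a,k)\,\alpha^{(m)}_j(a;\rho)
\label{eq:2.6}
\end{equation}
are polynomials in $k$ that satisfy \eqref{eq:2.3}. They vanish at $k=a$, since
$W_{n,j}(a,a)=\delta_{n,j}(1-a)/(1-aq^{2n})$. If $d_{n-1}$ is identically zero,
then \eqref{eq:2.3} shows that $d_n$ vanishes at $k=a,aq,aq^2,\ldots$, so $d_n$
is identically zero as well. The claim follows by induction on $n$.

\begin{rem}
The claim is a known fact. It is equivalent to Bressoud's multiplication rule
for the matrices \eqref{eq:1.2} (see \cite{Br2} and \cite[\S3]{BS}), and to
Rogers' terminating ${}_6\phi_5$ sum \cite[(II.21)]{GR}. Two-term relations
akin to \eqref{eq:2.3}, which change $a$ to $a/q$ in a classical Bailey pair,
were used by Mc~Laughlin \cite{Mc} and by Dousse, Jouhet and Konan \cite{DJK}
to simplify the Bailey lattice.
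\end{rem}

\section{The first branch of the WP--Bailey tree}
\label{sec:3}

We now prove Theorem~\ref{thm:1}(i). For fixed $n$, both sides of the desired
equation $\beta'_n=\sum_jW_{n,j}(a,k)\alpha'_j$ are linear forms in
$\alpha_0,\ldots,\alpha_n$. The sequence \eqref{eq:2.1} has its first nonzero
term at index $m$, so the cases $m=0,\ldots,n$ span all such initial segments.
We may therefore assume that $(\alpha_n,\beta_n)$ is one of the pairs of
Section~2, taken relative to $(a,c)$, and we are free to choose $\rho$.

Choose $\rho=aq/\rho_1$. Then, for $n\ge m$,
\begin{align}
\alpha_n&=\frac{1-aq^{2n}}{1-a}\,\frac{(a)_{n+m}}{(q)_{n-m}}\,
\frac{(aq/\rho_1)_n}{(aq/\rho_1)_m\,(\rho_1)_n}
\Bigl(\frac{\rho_1}{aq^{m+1}}\Bigr)^n,
\label{eq:3.1}\\
\beta_n&=\frac{(c)_{n+m}}{(q)_{n-m}}\,
\frac{(cq/\rho_1)_n}{(cq/\rho_1)_m\,(\rho_1)_n}
\Bigl(\frac{\rho_1}{aq^{m+1}}\Bigr)^n.
\label{eq:3.2}
\end{align}
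The definition of $c$ gives
\begin{equation}
\frac{k\rho_1}{a}=\frac{cq}{\rho_2},\qquad
\frac{k\rho_2}{a}=\frac{cq}{\rho_1},\qquad
\frac{k\rho_2}{c}=\frac{aq}{\rho_1},\qquad
\frac kc\cdot\frac{\rho_1}{aq^{m+1}}=\frac1{\rho_2q^m}.
\label{eq:3.3}
\end{equation}

When \eqref{eq:3.1} is inserted in \eqref{eq:1.3}, the factors $(\rho_1)_n$ and
$(aq/\rho_1)_n$ cancel, and
\begin{equation}
\alpha'_n=\frac{(\rho_2)_m}{(aq/\rho_1)_m}\,\alpha^{(m)}_n(a;\rho_2).
\label{eq:3.4}
\end{equation}
When \eqref{eq:3.2} is inserted in the summand of \eqref{eq:1.4}, the factors
$(\rho_1)_j$ and $(cq/\rho_1)_j$ cancel, and
\begin{equation}
\frac{1-cq^{2j}}{1-c}\,\frac{(\rho_1,\rho_2)_j}{(cq/\rho_2,cq/\rho_1)_j}
\Bigl(\frac kc\Bigr)^j\beta_j
=\frac{(\rho_2)_m}{(cq/\rho_1)_m}\,\alpha^{(m)}_j(c;\rho_2).
\label{eq:3.5}
\end{equation}
By Section~2, the sum in \eqref{eq:1.4} is therefore
$(\rho_2)_m/(cq/\rho_1)_m$ times $\beta^{(m)}_n(c,k;\rho_2)$. Thus
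$\beta'_n=0$ for $n<m$, while for $n\ge m$
\begin{align}
\beta'_n&=\frac{(cq/\rho_2,cq/\rho_1)_n}{(aq/\rho_1,aq/\rho_2)_n}\cdot
\frac{(\rho_2)_m}{(cq/\rho_1)_m}\cdot
\frac{(k)_{n+m}}{(q)_{n-m}}\,
\frac{(aq/\rho_1)_n\,(\rho_2q^m)^{-n}}{(aq/\rho_1)_m\,(cq/\rho_2)_n}
\notag\\
&=\frac{(\rho_2)_m}{(aq/\rho_1)_m}\,\beta^{(m)}_n(a,k;\rho_2).
\label{eq:3.6}
\end{align}
By \eqref{eq:3.4} and \eqref{eq:3.6}, $(\alpha'_n,\beta'_n)$ is a constant
multiple of the WP-pair \eqref{eq:2.1}, \eqref{eq:2.2} with $\rho=\rho_2$. This
proves part~(i). \qed

\section{The second branch and Bressoud's lemma}
\label{sec:4}

Let $x,y,w$ be nonzero, with $(w)_n\ne0$ for all $n$, and put
\begin{equation}
F(x,y,w;z)=\sum_{n\ge0}\frac{(x,y)_n}{(q,w)_n}z^n,\qquad
E_t(z)=\sum_{n\ge0}\frac{(t)_n}{(q)_n}z^n.
\label{eq:4.1}
\end{equation}
We need Heine's analog of Euler's transformation \cite[(III.3)]{GR},
\begin{equation}
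F(x,y,w;z)=E_t(z)\,F(w/x,w/y,w;tz),\qquad t=xy/w,
\label{eq:4.2}
\end{equation}
and we prove it by the classical method of $q$-difference equations.

The ratios of consecutive coefficients in \eqref{eq:4.1} show that
\begin{equation}
(1-z)E_t(z)=(1-tz)E_t(qz),
\label{eq:4.3}
\end{equation}
and that $F(x,y,w;z)$ is the only power series with constant term $1$ that
satisfies
\begin{equation}
(1-z)f(z)+\frac wq(1-qtz)f(q^2z)=\Bigl(1+\frac wq-(x+y)z\Bigr)f(qz).
\label{eq:4.4}
\end{equation}
Replacing $x,y,z$ by $w/x,w/y,tz$ changes $t$ to $1/t$. Hence
$H(z)=F(w/x,w/y,w;tz)$ satisfies
\begin{equation}
(1-tz)H(z)+\frac wq(1-qz)H(q^2z)=\Bigl(1+\frac wq-(x+y)z\Bigr)H(qz).
\label{eq:4.5}
\end{equation}
Multiply this by $E_t(qz)$ and use \eqref{eq:4.3} at $z$ and at $qz$. The result
is \eqref{eq:4.4} for $f=E_tH$, which proves \eqref{eq:4.2}.

Now the columns of the matrix \eqref{eq:1.2} have the generating functions
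\begin{equation}
\sum_{n\ge0}W_{n,j}(a,k)z^n=\frac{(k)_{2j}}{(aq)_{2j}}\,z^j\,
F(k/a,kq^{2j},aq^{2j+1};z).
\label{eq:4.6}
\end{equation}
For these parameters $xy/w=k^2/qa^2$ is the $t$ of Theorem~\ref{thm:1}(ii),
whatever the value of $j$, while $w/x=\ell q^{2j}$ and $w/y=\ell/a$. So
\eqref{eq:4.2} reads
\begin{equation}
E_t(z)\sum_{n\ge0}W_{n,j}(a,\ell)(tz)^n
=\frac{(\ell)_{2j}}{(k)_{2j}}\,t^j\sum_{n\ge0}W_{n,j}(a,k)z^n.
\label{eq:4.7}
\end{equation}
Multiply by $\alpha_j$ and sum over $j$. The coefficient of $z^n$ is
$\tilde\beta_n$ on the left and $\sum_jW_{n,j}(a,k)\tilde\alpha_j$ on the right.
This proves part~(ii). \qed

\medskip

As observed in \cite{AB}, letting $n\to\infty$ gives the following result of
\cite{Br1}.

\begin{thm}[Bressoud]
\label{thm:2}
Let $0<|q|<1$, let $a,k$ be nonzero, and put $\ell=qa^2/k$ and $t=k^2/qa^2$.
Suppose that $(aq,k,t)_\infty\ne0$. If $(\alpha_n,\beta_n)$ is a WP-pair
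relative to $(a,\ell)$, then
\begin{equation}
\sum_{j\ge0}t^j\beta_j=\frac{(k,k/a)_\infty}{(aq,t)_\infty}
\sum_{j\ge0}\frac{(\ell)_{2j}}{(k)_{2j}}\,t^j\alpha_j
\label{eq:4.8}
\end{equation}
whenever both series converge.
\end{thm}

Indeed, part~(ii) states that
\begin{equation}
\sum_{j=0}^n\frac{(t)_{n-j}}{(q)_{n-j}}\,t^j\beta_j
=\sum_{j=0}^nW_{n,j}(a,k)\,\tilde\alpha_j.
\label{eq:4.9}
\end{equation}
For each $j$, the weights $(t)_{n-j}/(q)_{n-j}$ and $W_{n,j}(a,k)$ tend to
$(t)_\infty/(q)_\infty$ and $(k,k/a)_\infty/(q,aq)_\infty$, respectively. A
sequence $(u)_i/(v)_i$ with $(v)_\infty\ne0$ has successive differences
$O(|q|^i)$. Therefore the weights, extended by zero for $j>n$, are bounded and
of bounded variation in $j$, uniformly in $n$. Summation by parts makes the
tails in \eqref{eq:4.9} uniformly small, so we may pass to the limit term by
term. This gives \eqref{eq:4.8}. \qed

\section{Burge pairs}
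\label{sec:5}

For integers $L$ and $i$, let
\begin{equation}
\qBin{L}{i}=\frac{(q^{L-i+1})_i}{(q)_i}\quad(i\ge0),\qquad
\qBin{L}{i}=0\quad(i<0),
\label{eq:5.1}
\end{equation}
and, following Burge \cite{Bu}, let
\begin{equation}
Q(N,M,r,s)=\qBin{N+M+r-s}{N+r}\qBin{N+M-r+s}{N-r}.
\label{eq:5.2}
\end{equation}
In this section $a$ and $b$ are nonnegative integers. A \emph{Burge pair}
consists of sequences related by
\begin{equation}
B_N(M)=\sum_{j\ge0}A_j\,Q(N,M,aj,bj).
\label{eq:5.3}
\end{equation}
This formula also defines $B_N(M)$ for negative $M$. The sum is finite if
$a\ge1$. If $a=0$, we assume that it converges for the arguments that occur
below.

\begin{thm}[Andrews and Berkovich]
\label{thm:3}
For every Burge pair and all integers $N,M\ge0$,
\begin{multline}
\sum_{i=0}^Nq^{(1+2M)i}\qBin{2M+N-i}{N-i}B_i(-1-M)\\
=\sum_{j\ge0}A_j\,q^{2aj^2(a-b)}\,Q(N,M,aj,(2a-b)j).
\label{eq:5.4}
\end{multline}
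\end{thm}

To prove this, fix $j$ and put $r=aj$, $s=bj$. For all integers $L$ and $u$,
the definitions \eqref{eq:5.1} and \eqref{eq:5.2} give
\begin{equation}
\sum_{N\ge0}Q(N,L,r,u)z^N=\frac{(q^{L+1-u})_{2r}}{(q)_{2r}}\,z^r\,
F(q^{L+1-u+2r},q^{L+1+u},q^{2r+1};z).
\label{eq:5.5}
\end{equation}
At $(L,u)=(M,2r-s)$ the parameters of $F$ are $x=q^{M+1+s}$, $y=q^{M+1+2r-s}$
and $w=q^{2r+1}$, so that $t=xy/w=q^{2M+1}$. At $(L,u)=(-1-M,s)$ they are
$w/x$, $w/y$ and $w$. Also, reversing a product of $2r$ factors gives
\begin{equation}
t^r(q^{-M-s})_{2r}=q^{2r(r-s)}(q^{M+1+s-2r})_{2r}.
\label{eq:5.6}
\end{equation}
Hence \eqref{eq:4.2} reads
\begin{equation}
E_t(z)\sum_{i\ge0}Q(i,-1-M,r,s)(tz)^i
=q^{2r(r-s)}\sum_{N\ge0}Q(N,M,r,2r-s)z^N.
\label{eq:5.7}
\end{equation}
The coefficient of $z^n$ in $E_t(z)$ is $(q^{2M+1})_n/(q)_n$, which for $n=N-i$
is the $q$-binomial coefficient in \eqref{eq:5.4}. Take the coefficient of
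$z^N$ in \eqref{eq:5.7}, multiply by $A_j$, and sum over $j$ to obtain
\eqref{eq:5.4}. \qed

\section{Concluding remarks}
\label{sec:6}

Theorem~\ref{thm:1}(i) with $\alpha_n=\delta_{n,0}$ is Jackson's sum
\cite[(II.22)]{GR}, which thus appears here as a consequence. The usual proof
of part~(i) can be made self-contained by adding one of the short inductive
proofs of that sum. Guo and Zeng \cite[\S2]{GZ} use a contiguous relation that
shifts all the parameters, with a multiplier made of fourteen binomials.
Rosengren \cite[\S3]{Ro} uses a generalized Pascal triangle and two instances
of a three-term identity between products of four binomials. Our proof of
part~(i) needs only \eqref{eq:2.4}, an identity between products of two
binomials, and the parameters $\rho_1,\rho_2$ are handled entirely by
cancellation. We have not found this argument in the literature. The idea of
checking an operator identity of star--triangle type on functions that each
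factor treats simply is familiar in mathematical physics; see Isaev \cite{Is}.

Neither \eqref{eq:4.2} nor its proof is new, and its coefficient form is the
$q$-Pfaff--Saalsch\"utz sum. The gain in Sections~4 and~5 is that
\eqref{eq:4.7} and \eqref{eq:5.7} are direct substitutions in one formula, with
no inner sum to be put in standard form. The second construction and the
transformation of Burge pairs both come from the involution
$(x,y)\mapsto(w/x,w/y)$, which explains why each undoes itself, as was noticed
in \cite{AB}.

Finally, one may dispense with the difference equation \eqref{eq:4.4}. Put
$\alpha_n=\delta_{n,0}$ in part~(i) and let $k\to0$, so that $c\to0$ with
$k/c=aq/\rho_1\rho_2$ fixed. The result is the coefficient form of
\eqref{eq:4.2} with $(x,y,w)=(aq/\rho_1,aq/\rho_2,aq)$. All three theorems can
therefore be made to rest on the single identity \eqref{eq:2.4}.

\end{document}
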